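# List-Decodable Mean Estimation on Highly Incomplete Data with a Majority of Outliers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study mean estimation when most coordinates of each example are missing and only an $\alpha$ fraction of the examples are uncorrupted. The pattern of missing entries is arbitrary, except that each coordinate appears in a $\gamma$ fraction of the uncorrupted examples. We show that the number of candidate means needed is essentially $\alpha^{-1/\gamma}$, regardless of the dimension. For any fixed $\delta>0$, our algorithm outputs at most $(1+\delta)\alpha^{-(1+\delta)/\gamma}$ candidates, in time polynomial in this number and the input size. For bounded-covariance data, one candidate has error $O(\sqrt\theta+\theta)$, where $\theta=(1-\alpha)/(\alpha\gamma)$. We prove matching lower bounds on the error and on the list-size exponent. This answers the list-decoding question of Hu and Reingold. The algorithm applies to arbitrary linear measurements, so it also handles correlated coordinates.

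## 1 Introduction

Consider a website that collects ratings for a large catalogue. Each account rates a small part of the catalogue, and we want the average opinion of one group of genuine users. That group may be a minority, since the remaining accounts may be fake or may have different tastes. No single estimate can then be trusted. We can still hope for a short list of estimates, one of which is accurate.

When every account rates every item, this task, called *list-decodable mean estimation*, is well understood. If an $\alpha$ fraction of the examples are genuine, efficient algorithms return $O(1/\alpha)$ candidates with dimension-independent error (Charikar et al., 2017; Cherapanamjeri et al., 2020; Diakonikolas et al., 2022).

For incomplete data, Hu and Reingold (2021) obtained optimal dimension-independent error when each coordinate is observed a constant factor more often than the *total* number of corrupted examples. With ten ratings per item, this tolerates fewer than five fake accounts on the entire website. They asked whether list decoding can go further.

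It is not obvious that it can. Two corrupted examples with no common coordinate never contradict each other, so many small lies can be assembled into many different global answers. Decoding each coordinate separately gives exponentially many candidates in the dimension $d$, and an error that grows like $\sqrt d$.

We show that neither loss is necessary, and we determine the price of incompleteness: the list size changes from $\alpha^{-1}$ to $\alpha^{-1/\gamma}$. The proof has two main ingredients.

- **Counting.** We reweight any collection of well-separated answers to maximize a difference of two entropies. At the maximum, an example carries little information about which answer it supports. Answers with this property must be close together.
- **Searching.** A convex program finds a subspace in which one uncorrupted example, despite its noise, improves the current guess. About $1/\gamma$ such examples halve the error.

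Our algorithm guesses these examples, and uses the counting bound to keep its list short between rounds.

### 1.1 Corruption Model

We allow general linear measurements. An example is a pair $(A_i,y_i)$, where $A_i$ is a matrix with $d$ columns and $\|A_i\|_{\rm op}\le1$. A dataset of $N$ examples is produced as follows.

1. The adversary fixes $\mu\in\mathbb R^d$ and the matrices $A_1,\dots,A_N$.
2. For each $i$, it fixes a distribution with mean zero and covariance $\preceq I$. Noise vectors $\xi_i$ are drawn independently from these distributions, and $y_i=A_i\mu+\xi_i$.
3. Having seen everything, the adversary selects at most $(1-\alpha)N$ examples and replaces them by arbitrary ones.

Let $G$ be the set of examples not selected in step 3. The dataset is **$\gamma$-covered** if
$$\frac1{|G|}\sum_{i\in G}A_i^{\mathsf T}A_i\succeq\gamma I .$$

*Incomplete data* is the case in which $A_i$ selects a set of coordinates. This is the bounded-covariance model of Hu and Reingold. Here $\gamma$-covered means that each coordinate appears in at least a $\gamma$ fraction of $G$. Throughout, we write
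$$\varepsilon=1-\alpha,\qquad \beta=\alpha\gamma,\qquad \theta=\varepsilon/\beta .$$
Thus $\theta$ is the number of corrupted examples per uncorrupted observation of a coordinate.

### 1.2 Our Results

**Theorem 1.** *Let $\alpha\in(0,1)$, $\gamma,\delta\in(0,1]$ and $\zeta\in(0,1/2)$. Assume $\min\{\varepsilon,\beta\}N\ge C_\delta\, d\log(N/\zeta)$, where $C_\delta=\mathrm{poly}(1/\delta)$. There is a randomized algorithm that outputs at most*
$$(1+\delta)\,\alpha^{-(1+\delta)/\gamma}$$
*vectors, in time polynomial in $\alpha^{-1/\gamma}$, $1/\delta$ and the input size. The probability that the dataset is $\gamma$-covered and no output lies within Euclidean distance*
$$C_\delta\big(\sqrt\theta+\theta\big)$$
*of $\mu$ is at most $\zeta$.*

The following lower bounds hold for incomplete data, regardless of running time.

**Theorem 2.** *Let $\alpha N$ and $\beta N$ be integers.*

**(a)** *Let $k,m$ be positive integers with $m\le\min\{d,1/\gamma\}$ and $(k-1)m\le\theta$. An algorithm that achieves any fixed finite error with probability $1-\zeta$ on $\gamma$-covered datasets needs lists of size at least $(1-\zeta)k^m$.*

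**(b)** *Suppose $\min\{\varepsilon,\beta\}N\ge60$. An algorithm with at most $d/10$ outputs has error at least $\frac13\sqrt{\theta+\theta^2}$, with probability at least $4/5$, on some $\gamma$-covered instance.*

**(c)** *Suppose instead that each example is independently uncorrupted with probability $\alpha$, and that uncorrupted examples show each coordinate independently with probability $\gamma$. If $m=\lfloor\log(1/\alpha)/\gamma\rfloor\le d$, then any fixed finite error with probability $1-\zeta$ needs lists of size at least $(1-\zeta)2^m$.*

With a few verified examples, we get a single estimate in time polynomial in all parameters. This is the *semi-verified* setting of Charikar et al. (2017).

**Theorem 3.** *Suppose $\|\mu\|\le\rho$. Let $T=\lceil48\gamma^{-1}\log(2+\rho^2)\rceil$, and assume $\alpha N\ge CTd\log(2d)$ for an absolute constant $C$. Given $T$ independent uniformly random elements of $G$, a polynomial-time algorithm outputs one vector. The probability that the dataset is $\gamma$-covered and this vector is not within $O(1/\beta)$ of $\mu$ is at most $1/5$.*

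**Tightness of the bounds.** By Theorem 2(b), the error in Theorem 1 is optimal for all $\alpha$ and $\gamma$, up to the factor $C_\delta$, among algorithms whose list size does not depend on $d$.

If $1/\alpha$ and $1/\gamma$ are integers and $d\ge1/\gamma$, Theorem 2(a) requires $(1-\zeta)\alpha^{-1/\gamma}$ candidates. So the exponent in Theorem 1 is sharp, including its leading constant. In general, one can take $(k,m)=(\lfloor1/\alpha\rfloor,\lfloor1/\gamma\rfloor)$ when $\alpha\le1/2$, and $(k,m)=(2,\lfloor\theta\rfloor)$ when $\alpha\ge1/2$ and $\theta\ge1$. The running time is therefore polynomial in the input size and the worst-case output size. By part (c), an exponent of order $1/\gamma$ is needed even when entries are missing at random.

**The setting of Hu and Reingold.** Suppose each coordinate is present in $\gamma_0N$ examples, counting corrupted ones. If $\gamma_0>\varepsilon$, the dataset is $\gamma$-covered for $\gamma=(\gamma_0-\varepsilon)/(1-\varepsilon)$, which gives $\theta=\varepsilon/(\gamma_0-\varepsilon)$. Since $\alpha^{-1/\gamma}\le e^\theta$, Theorem 1 gives a list of size $e^{O(\theta)}$ throughout the range $\varepsilon<\gamma_0<2\varepsilon$ that they left open.

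For $\theta\le1/2$ and $\delta=1/10$, the list has one element, and we recover their error $O(\sqrt{\varepsilon/\gamma_0})$. Our running time is polynomial, whereas theirs is nearly linear.

**Correlated coordinates.** Suppose the complete examples $X_i$ have covariance at most a known $\Sigma\succ0$. Let $E_i$ select the observed coordinates, and let $\Sigma_i=E_i\Sigma E_i^{\mathsf T}$. Set
$$A_i=\Sigma_i^{-1/2}E_i\Sigma^{1/2},\qquad y_i=\Sigma_i^{-1/2}E_iX_i .$$
This is an instance of our model with unknown vector $\Sigma^{-1/2}\mu$. Theorem 1 then bounds the Mahalanobis error, provided that
$$\frac1{|G|}\sum_{i\in G}E_i^{\mathsf T}\Sigma_i^{-1}E_i\succeq\gamma\,\Sigma^{-1}.$$
For Gaussians, this says that the observed entries retain a $\gamma$ fraction of the Fisher information. This addresses the bounded-variance form of Hu and Reingold's question about non-diagonal covariances.

**A weaker adversary.** The list-decoding literature usually fixes $G$ before the noise is drawn. In that case, if also $|G|^{-1}\sum_{i\in G}A_i^{\mathsf T}A_i\preceq O(\gamma)I$, we obtain the same list size with error $O(1/\sqrt{\alpha\gamma})$ (Section 4). For complete data, this is the known optimal rate $O(1/\sqrt\alpha)$.

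### 1.3 Other Related Works

List-decodable learning was introduced by Balcan et al. (2008). The list-decoding theorem of Charikar et al. (2017) for convex losses requires each loss to be strongly convex, which fails when a coordinate is missing. Diakonikolas et al. (2018) proved lower bounds for complete data. Das et al. (2023) and Diakonikolas et al. (2025) obtain lists of size $\mathrm{poly}(1/\alpha)$ for regression from batches, under distributional assumptions on the covariates. Our measurement matrices are chosen by the adversary.

Steinhardt et al. (2016) and Meister and Valiant (2018) allow an unreliable majority in crowdsourcing. They use random assignments, bounded ratings and some verified values, and recover most of the good items or most of the coordinates.

Ma et al. (2024) study minimax estimation of a single mean with missing entries and contamination. They also introduce realizable contamination, whose complexity is studied by Verchand et al. (2026) and Diakonikolas et al. (2026). That model allows a large contaminated fraction, but the contamination only hides values and cannot invent them. In control theory, Tan et al. (2024) describe the states consistent with a majority of attacked sensors by enumerating sensor subsets. We know of no earlier dimension-independent bounds on both list size and error for arbitrary missing patterns with a majority of outliers.

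Several of our tools have precedents.

- The link between entropy differences and maximal correlation is classical (Ahlswede and Gács, 1976). We use it much as conditioning is used in correlation rounding (Raghavendra and Tan, 2012). Brakensiek et al. (2025) bound list sizes of codes by a different entropy argument.
- Our convex program combines a trace penalty, as in Charikar et al. (2017), with an objective that spreads weight over the data, as in Karmalkar et al. (2019) and Raghavendra and Yau (2020).
- Our update is a projected form of the randomized Kaczmarz step (Strohmer and Vershynin, 2009). Guessing verified examples to build a list was suggested by Charikar et al. (2017).
- Section 5 extends the hashing step of Hu and Reingold to general measurements.

## 2 Preliminaries

Logarithms are natural, $H$ is Shannon entropy, and $\|\cdot\|$ is the Euclidean norm. Let $\mathcal Q_\alpha$ be the set of probability vectors $q$ on $\{1,\dots,N\}$ with $q(i)\le1/(\alpha N)$ for all $i$.

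We count arithmetic operations, and treat explicit convex programs with semidefinite constraints as solved exactly in polynomial time. The input size includes $\log(2+\max_i\|y_i\|)$. We have not optimized constants.

We use two standard forms of the matrix Chernoff bound (Tropp, 2015, Theorem 5.1.1). Let $W$ be a sum of independent random $d\times d$ matrices, each between $0$ and $bI$, and let $\kappa\in(0,1)$. Then
$$\mathbb EW\preceq uI\ \Longrightarrow\ \Pr[\lambda_{\max}(W)\ge6u]\le d\,2^{-6u/b},\tag{1}$$
$$\mathbb EW\succeq uI\ \Longrightarrow\ \Pr[\lambda_{\min}(W)\le(1-\kappa)u]\le d\,e^{-\kappa^2u/(2b)}.\tag{2}$$

## 3 Estimation under Deterministic Conditions

In this section the dataset is fixed. The only randomness is in the algorithm.

**Definition 1.** A dataset is **$(\alpha,\gamma,\sigma)$-good** with respect to $\mu$ if some $q\in\mathcal Q_\alpha$ satisfies
$$\sum_iq(i)A_i^{\mathsf T}A_i\succeq\gamma I,\qquad \sum_iq(i)z_iz_i^{\mathsf T}\preceq\sigma^2I,\tag{3}$$
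where $z_i=A_i^{\mathsf T}(y_i-A_i\mu)$. We call $q$ a *witness*.

We take $\sigma>0$ and write $r=\sigma/(\gamma\sqrt\alpha)$.

**Theorem 4.** *Given a dataset and $\alpha,\gamma,\sigma,\delta,\zeta$, Algorithm 1 outputs at most $(1+\delta)\alpha^{-(1+\delta)/\gamma}$ vectors. If the dataset is $(\alpha,\gamma,\sigma)$-good with respect to $\mu$, then with probability at least $1-\zeta$ some output is within $O(r/\delta^2)$ of $\mu$. The running time is polynomial in $\alpha^{-1/\gamma}$, $1/\gamma$, $\log(1/\zeta)$, $\log(2+1/\sigma)$ and the input size.*

### 3.1 Counting the Plausible Answers

We need a relaxation of Definition 1 that also accepts approximate answers.

**Definition 2.** A vector $\nu$ is **$R$-plausible** if there are $q\in\mathcal Q_\alpha$ and vectors $e_i$ such that $\sum_iq(i)\|e_i\|^2\le R$, and (3) holds with
$$z_i=A_i^{\mathsf T}(y_i-A_i\nu-e_i).$$

Plausibility can be tested by a semidefinite program. Use the variables $q(i)$ and $u_i=q(i)e_i$. Then $h_i=q(i)z_i$ is linear in these variables. The constraints $\sum_i\|u_i\|^2/q(i)\le R$ and $\sum_ih_ih_i^{\mathsf T}/q(i)\preceq\sigma^2I$ become linear matrix inequalities by Schur complements.

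The next lemma is the source of the exponent $1/\gamma$.

**Lemma 5.** *Let $q_1,\dots,q_n\in\mathcal Q_\alpha$ and $\lambda>0$. There is a distribution $\pi$ on $\{1,\dots,n\}$ with*
$$H(\pi)\ge\log n-\frac{\log(1/\alpha)}{\lambda}$$
*and the following property. Draw $t\sim\pi$ and then $i\sim q_t$. Every function $f$ with $\mathbb Ef(t)=0$ satisfies*
$$\mathbb E\big[\mathbb E[f(t)\mid i]^2\big]\le\lambda\,\mathbb E f(t)^2 .$$

*Proof.* Write $\bar q=\sum_t\pi_tq_t$, and let $\pi$ maximize the continuous function
$$\Psi(\pi)=H(\pi)-H(\bar q)/\lambda .$$
Since $\bar q\in\mathcal Q_\alpha$, we always have $\log(\alpha N)\le H(\bar q)\le\log N$. Comparing $\pi$ with the uniform distribution gives the entropy bound.

For small $|s|$, the weights $\pi_t(1+sf(t))$ form a distribution. They change $\bar q(i)$ to $\bar q(i)(1+s\bar f(i))$, where $\bar f(i)=\mathbb E[f(t)\mid i]$. The second derivative of $\Psi$ at $s=0$ is $-\mathbb Ef^2+\mathbb E\bar f^2/\lambda$. At a maximum it cannot be positive. ∎

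**Lemma 6.** *Let $\delta\in(0,1]$. If $\nu_1,\dots,\nu_n$ are $R$-plausible and their pairwise distances are at least*
$$D=250\,\delta^{-2}\big(r+\sqrt{R/\gamma}\big),$$
*then $n\le(1+\delta)\alpha^{-(1+\delta)/\gamma}$.*

*Proof.* Let $q_t,e_{t,i},z_{t,i}$ certify that $\nu_t$ is plausible. Apply Lemma 5 with $\lambda=\gamma/(1+\delta/3)$, and draw $(t,i)$ as in that lemma. Define
$$v_t=\nu_t-\mathbb E\nu_t,\qquad V=\mathbb E\|v_t\|^2,\qquad m_i=\mathbb E[v_t\mid i],\qquad S=\mathbb E\|A_i(v_t-m_i)\|^2 .$$
The quantity $S$ measures how much the answers supported by one example disagree on what that example observes. We bound it from both sides.

*Lower bound.* Lemma 5, applied to each coordinate, gives $\mathbb E\|m_i\|^2\le\lambda V$. The first condition in (3) gives $\mathbb E\|A_iv_t\|^2\ge\gamma V$. Since $\|A_i\|_{\rm op}\le1$,
$$S=\mathbb E\|A_iv_t\|^2-\mathbb E\|A_im_i\|^2\ge(\gamma-\lambda)V\ge\frac{\delta\gamma}4V.\tag{4}$$

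*Upper bound.* Given $i$, the vector $A_i(v_t-m_i)$ has mean zero, and its sum with $y_i-A_i\nu_t$ does not depend on $t$. Hence
$$\begin{aligned}S&=-\mathbb E\langle A_i(v_t-m_i),\,y_i-A_i\nu_t\rangle\\&=-\mathbb E\langle v_t,z_{t,i}\rangle+\mathbb E\langle m_i,z_{t,i}\rangle-\mathbb E\langle A_i(v_t-m_i),e_{t,i}\rangle .\end{aligned}$$
By Cauchy–Schwarz, the first term is at most $\sigma\sqrt V$ and the third is at most $\sqrt{SR}$.

For the second term, draw $s\sim\pi$ independently of $(t,i)$. Bayes' rule gives
$$\mathbb E\langle m_i,z_{t,i}\rangle=\mathbb E\Big[\frac{q_s(i)}{\bar q(i)}\,\langle v_s,z_{t,i}\rangle\Big].$$
By independence and (3), $\mathbb E\langle v_s,z_{t,i}\rangle^2\le\sigma^2V$. Moreover,
$$\mathbb E\Big(\frac{q_s(i)}{\bar q(i)}\Big)^2=\sum_{i:\,\bar q(i)>0}\ \sum_s\frac{\pi_s\,q_s(i)^2}{\bar q(i)}\le N\cdot\frac1{\alpha N}=\frac1\alpha .$$
So the second term is at most $\sigma\sqrt{V/\alpha}$. Using $\sqrt{SR}\le(S+R)/2$, we obtain
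$$S\le4\sigma\sqrt{V/\alpha}+R.\tag{5}$$

*Conclusion.* If $xV\le a\sqrt V+R$ with $x>0$, then $V\le a^2/x^2+2R/x$. Thus (4) and (5) give
$$V\le256\,\delta^{-2}(r^2+R/\gamma).$$
Let $\omega=1-\max_t\pi_t$. The separation assumption gives
$$V=\tfrac12\,\mathbb E\|\nu_s-\nu_t\|^2\ge\tfrac12D^2\Big(1-\sum_t\pi_t^2\Big)\ge\tfrac12D^2\omega ,$$
so $\omega\le\delta^2/100$.

The binary entropy of $\omega$ is at most $2\sqrt\omega$. Therefore $H(\pi)\le\delta/5+(\delta^2/100)\log n$. Combining this with the entropy bound of Lemma 5,
$$\log n\le\frac{(1+\delta/3)\gamma^{-1}\log(1/\alpha)+\delta/5}{1-\delta^2/100}\le\frac{1+\delta}\gamma\log\frac1\alpha+\log(1+\delta).\qquad∎$$

### 3.2 Improving a Guess with One Uncorrupted Example

For a guess $\nu$, let $g_i=A_i^{\mathsf T}(y_i-A_i\nu)$. If $i$ is uncorrupted, $g_i$ contains information about $\mu-\nu$, but also noise whose norm can be of order $\sqrt d$. We use the whole dataset to find a projection that removes most of this noise.

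Set $R_0=81\gamma r^2$, and solve the convex program
$$\begin{aligned}\text{maximize}\quad&\frac1N\sum_i\log p_i-\frac{\operatorname{tr}B}{R_0}\\ \text{subject to}\quad&0<p_i\le1,\qquad B\succeq0,\qquad\sum_ip_i\,g_ig_i^{\mathsf T}\preceq2\sigma^2I+B.\end{aligned}\tag{6}$$
Let $\Pi$ project onto the eigenvectors of the optimal $B$ with eigenvalue greater than $\sigma^2$. Define
$$\mathrm{Step}(\nu,i)=\nu+\tfrac1{12}\Pi g_i .$$

Suppose the dataset is good with respect to $\mu$, with witness $q$. Define
$$R(\nu)=\sum_iq(i)\|A_i(\mu-\nu)\|^2 .$$
This function is convex, and $R(\nu)\ge\gamma\|\mu-\nu\|^2$. Taking $e_i=A_i(\mu-\nu)$ shows that $\nu$ is $R(\nu)$-plausible.

The following lemma is proved in Appendix A. It makes no assumption on how far $\nu$ is from $\mu$.

**Lemma 7.** *For every $\nu$,*
$$\mathbb E_{i\sim q}\|\mathrm{Step}(\nu,i)-\mu\|^2\le\|\nu-\mu\|^2-\frac{R(\nu)-R_0}{24}.$$

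### 3.3 The Algorithm

Define
$$\rho_0=\frac{\max_i\|y_i\|+\sigma}\gamma,\qquad J=\lceil\log_2(2+\rho_0/r)\rceil,\qquad T=\Big\lceil\frac{2\cdot10^7}\gamma\Big\rceil,\qquad M=\Big\lceil2\alpha^{-T}\log\frac{J+1}\zeta\Big\rceil .$$

**Algorithm 1.** Start with $\mathcal L=\{0\}$ and $\rho=\rho_0$. Perform $J+1$ rounds, with $\delta'=1$ in the first $J$ rounds and $\delta'=\delta$ in the last. Each round does the following.

1. From each $\nu_0\in\mathcal L$, run $M$ independent trials. A trial draws $i_1,\dots,i_T$ uniformly from $\{1,\dots,N\}$, sets $\nu_t=\mathrm{Step}(\nu_{t-1},i_t)$, and returns the average of $\nu_0,\dots,\nu_{T-1}$.
2. Let $s=\rho/550+13r$. Discard the returned points that are not $\gamma s^2$-plausible.
3. Replace $\mathcal L$ by a maximal subset of the remaining points with pairwise distances at least $250(r+s)/\delta'^2$.
4. Replace $\rho$ by $\rho/2+4000r$.

After the last round, output $\mathcal L$.

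*Proof of Theorem 4.* Lemma 6 bounds the size of $\mathcal L$ after every round, on every input. This gives the stated list size and running time.

Now assume goodness, with witness $q$. We have
$$\sum_iq(i)A_i^{\mathsf T}A_i\mu=\sum_iq(i)(A_i^{\mathsf T}y_i-z_i),\qquad\Big\|\sum_iq(i)z_i\Big\|\le\sigma .$$
Hence $\|\mu\|\le\rho_0$.

Suppose that a round starts with some $\nu_0\in\mathcal L$ within $\rho$ of $\mu$. First imagine drawing the indices of a trial from $q$. Summing Lemma 7 over the $T$ steps and using convexity, the returned point $\bar\nu$ satisfies
$$\mathbb ER(\bar\nu)\le24\rho^2/T+R_0\le\gamma s^2/2 .$$
So $R(\bar\nu)\le\gamma s^2$ with probability at least $1/2$.

Since $1/N\ge\alpha q(i)$ for every $i$, the same event has probability at least $\alpha^T/2$ under uniform indices. It therefore occurs in one of the $M$ trials, except with probability $\zeta/(J+1)$.

Such a point $\bar\nu$ survives step 2 and lies within $s$ of $\mu$. By maximality in step 3, the new list contains a point whose distance from $\mu$ is at most
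$$251(r+s)/\delta'^2\le(\rho/2+4000r)/\delta'^2 .$$
Thus the hypothesis is maintained through the first $J$ rounds, after which $\rho\le8001r$. The last round gives error at most $8001r/\delta^2$. ∎

## 4 Finite Sample Concentration

We now connect Definition 1 to the corruption model. The following standard truncation bound is proved in Appendix B.

**Lemma 8.** *Let $z_1,\dots,z_n\in\mathbb R^d$ be independent, with $\sum_i\mathbb Ez_iz_i^{\mathsf T}\preceq ns^2I$. Let $\kappa\in(0,1)$ satisfy $\kappa n\ge6d\log(2d/\zeta)$. With probability at least $1-\zeta$, one can delete at most $\kappa n$ indices so that the rest satisfy $\sum_iz_iz_i^{\mathsf T}\preceq6ns^2I$.*

*Proof of Theorem 1.* Let $\kappa=c\delta$ for a small absolute constant $c\le1/10$. We treat $\varepsilon\ge\kappa$ here and $\varepsilon<\kappa$ in Section 5.2.

Apply Lemma 8 to the $N$ vectors $A_i^{\mathsf T}\xi_i$ drawn in step 2, with $s=1$ and deletion fraction $\kappa\beta$. Its conclusion holds for every subset of the surviving indices, so it does not matter how the adversary chooses $G$.

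At most $\kappa\beta N\le\kappa\gamma|G|$ elements of $G$ are deleted. If the dataset is $\gamma$-covered, the uniform distribution on the rest of $G$ is a witness for the parameters
$$\alpha'=\alpha(1-\kappa\gamma),\qquad\gamma'=(1-\kappa)\gamma,\qquad\sigma^2=7/\alpha .$$
Run Theorem 4 with these parameters and slack $\kappa$. The logarithm of the list size is at most
$$(1+O(\kappa))\frac{\log(1/\alpha)}\gamma+O(\kappa),\tag{7}$$
which gives the stated bound when $c$ is small. The error is $O(\kappa^{-2}/\beta)$. Since $\varepsilon\ge\kappa$, this is $O(\kappa^{-3}\theta)$. Using failure probability $\zeta/2$ in both Lemma 8 and Theorem 4 completes this case. ∎

For the weaker adversary of Section 1.2, apply Lemma 8 to $G$ alone, with $s^2=O(\gamma)$ and deletion fraction $\kappa\gamma$. Then $\sigma^2=O(\gamma)$, so $r=O(1/\sqrt{\alpha\gamma})$.

*Proof of Theorem 3.* Apply Lemma 8 to all $N$ noise vectors, with deletion fraction $\alpha/(20T)$ and failure probability $1/20$. As above, the uniform distribution $q$ on the surviving part of $G$ witnesses $(\alpha/2,\gamma/2,\sqrt{12/\alpha})$-goodness.

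With probability at least $19/20$, all $T$ verified indices survive. Conditioned on this, they are independent draws from $q$. Starting at $\nu_0=0$, perform one Step with each of them. Lemma 7 and the bound $R(\nu)\ge(\gamma/2)\|\nu-\mu\|^2$ give
$$\mathbb E\|\nu_T-\mu\|^2\le(1-\gamma/48)^T\rho^2+O(1/\beta^2)=O(1/\beta^2).$$
Markov's inequality finishes the proof. ∎

## 5 Natural Attempts and Pre-processing via Hashing

### 5.1 Why Imputation Does Not Suffice

Hu and Reingold fill the missing entries with a guess $\nu$ and run an estimator for complete data. Filling can add variance of order $\|\nu-\mu\|^2$. A robust estimator scales the resulting standard deviation by $O(\sqrt\varepsilon)$, so the guess improves when $\varepsilon$ is small. A list decoder scales it by order $1/\sqrt\alpha$, so this argument gives no contraction.

Nor can one first merge all the examples into complete ones. When $\alpha$ is small, almost every large group contains a corrupted example. Merging is useful when $\varepsilon$ is small, however, and there it improves our error from $O(1/\beta)$ to the optimal rate.

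### 5.2 Hashing General Measurements

Assume $\varepsilon<\kappa$, and set
$$K=\lceil\varepsilon N/\kappa\rceil,\qquad x=\beta N/K,\qquad\tau=\kappa(1+x),\qquad\gamma_1=\frac x{1+x}.$$
Assign the examples independently and uniformly to $K$ buckets. Stack the examples in a bucket to get $(A,y)$, and replace them by the single example
$$(\widetilde A,\widetilde y)=(UA,Uy),\qquad U=(\tau I+AA^{\mathsf T})^{-1/2}.$$
An empty bucket gives the zero example. With $F=A^{\mathsf T}A$, we have
$$\widetilde A^{\mathsf T}\widetilde A=I-\tau(\tau I+F)^{-1}\preceq I .$$
For a bucket of uncorrupted data, the new noise has covariance at most $I/\tau$.

The next claim, proved in Appendix C, controls how much coverage is retained.

**Claim 9.** *Let $F=\sum_ib_iF_i$, where $0\preceq F_i\preceq I$ are fixed and the $b_i$ are independent Bernoulli variables. For $\tau>0$,*
$$\mathbb E(\tau I+F)^{-1}\preceq\Big(\tau I+\frac\tau{1+\tau}\,\mathbb EF\Big)^{-1}.$$

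*Proof of Theorem 1 when $\varepsilon<\kappa$.* Repeat the hashing independently $h=\lceil C\kappa^{-2}\gamma_1^{-1}\log(d/\zeta)\rceil$ times, for a large absolute constant $C$. Pool the $hK$ new examples. Call a bucket *clean* if all its examples belong to $G$. In each repetition, at most $\varepsilon N\le\kappa K$ buckets are not clean.

*Coverage.* Condition on a $\gamma$-covered dataset. A fixed bucket is clean with probability at least $1-\kappa$, independently of which members of $G$ it receives. Conditioned on being clean, it has $\mathbb EF\succeq xI$. Claim 9 then gives
$$\mathbb E\big[\widetilde A^{\mathsf T}\widetilde A\mid\text{clean}\big]\succeq\frac x{1+\tau+x}I=\frac{\gamma_1}{1+\kappa}I .$$
Apply (2) to the $h$ independent per-repetition averages. With probability at least $1-\zeta/3$,
$$\frac1{hK}\sum_{\text{clean buckets}}\widetilde A^{\mathsf T}\widetilde A\succeq(1-3\kappa)\gamma_1I .$$

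*Noise.* Now condition instead on the hashing, and apply it to the dataset as it was before step 3. Within one repetition, the $K$ buckets have independent noise. Apply Lemma 8 to each repetition, with $s^2=1/\tau$, deletion fraction $\kappa\gamma_1$ and failure probability $\zeta/(3h)$. Its hypothesis follows from our sample-size assumption, because
$$\gamma_1K\ge\tfrac12\min\{K,\beta N\}\ge\tfrac12\min\{\varepsilon,\beta\}N,\qquad\gamma_1^{-1}\le1+N .$$
Clean buckets are the same before and after step 3.

*Conclusion.* The uniform distribution on the clean, undeleted buckets is a witness for the parameters
$$\alpha'=1-\frac{\varepsilon N}K-\kappa\gamma_1\ge1-2\kappa,\qquad\gamma'=(1-4\kappa)\gamma_1,\qquad\sigma^2=12/\tau .$$
Since $\varepsilon N/(K\gamma_1)=\theta+\varepsilon N/K$, we have
$$\frac{\log(1/\alpha')}{\gamma'}\le\frac{\theta+2\kappa}{(1-2\kappa)(1-4\kappa)} .$$
Also $\theta\le\log(1/\alpha)/((1-\kappa)\gamma)$. So Theorem 4, with slack $\kappa$ and failure probability $\zeta/3$, again gives the list-size bound (7) and the claimed running time.

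Finally, $1/x\le2\theta/\kappa$. The error is therefore
$$O\Big(\frac{\sigma}{\kappa^2\gamma_1}\Big)=O\Big(\kappa^{-5/2}\,\frac{\sqrt{1+x}}x\Big)=O\big(\kappa^{-7/2}(\theta+\sqrt\theta)\big).\qquad∎$$

## 6 Conclusions and Future Research

Dimension-independent estimation from incomplete data is possible at every corruption level, as long as the uncorrupted examples cover each coordinate. For bounded-covariance data, we determined the optimal error and the exponent of the optimal list size, and attained both with one algorithm.

Three questions remain. First, our algorithm solves semidefinite programs and has a large constant in its running-time exponent, and we do not know how to make it nearly linear in the input size. Second, sub-Gaussian noise should allow a smaller error, which our second-moment argument does not capture. Third, under the weaker adversary, we do not know whether error $O(1/\sqrt{\alpha\gamma})$ is achievable when some coordinates are covered far more often than others.

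## A Proof of Lemma 7

Write $\Delta=\mu-\nu$ and $R=R(\nu)$. Then $g_i=z_i+w_i$, where $w_i=A_i^{\mathsf T}A_i\Delta$ satisfies $\sum_iq(i)\|w_i\|^2\le R$. Recall that $R_0=81\sigma^2/(\alpha\gamma)$.

Program (6) is feasible. It attains its maximum, because the objective tends to $-\infty$ as any $p_i\to0$ or as $\operatorname{tr}B\to\infty$. Let $(p,B)$ be an optimum, and put $B^*=2\sum_iq(i)w_iw_i^{\mathsf T}$. Then
$$\operatorname{tr}B^*\le2R,\qquad\sum_iq(i)g_ig_i^{\mathsf T}\preceq2\sigma^2I+B^* .$$
Thus $(1-s)(p,B)+s(q,B^*)$ is feasible for $0\le s<1$. The derivative of the objective at $s=0$ is nonpositive, which gives
$$\frac1N\sum_i\frac{q(i)}{p_i}+\frac{\operatorname{tr}B}{R_0}\le1+\frac{2R}{R_0}.\tag{8}$$

*The projection removes the noise.* By (8), $\sigma^2\operatorname{rank}\Pi\le\operatorname{tr}B\le R_0+2R$. Therefore
$$\mathbb E_{i\sim q}\|\Pi g_i\|^2\le2\sigma^2\operatorname{rank}\Pi+2R\le2R_0+6R.\tag{9}$$

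*The projection keeps the signal.* Let $b=\sum_iq(i)g_i$, and let $u$ be a unit vector in $\ker\Pi$. Feasibility gives $\sum_ip_i\langle u,g_i\rangle^2\le3\sigma^2$. By Cauchy–Schwarz, the bound $q(i)\le1/(\alpha N)$, and (8),
$$\langle u,b\rangle^2\le3\sigma^2\sum_i\frac{q(i)^2}{p_i}\le\frac{3\sigma^2}\alpha\Big(1+\frac{2R}{R_0}\Big)=\frac{\gamma(R_0+2R)}{27}.$$
This bounds $\|(I-\Pi)b\|^2$. Since also $\sigma^2\le\gamma R_0/81$,
$$\sigma+\|(I-\Pi)b\|\le\tfrac13\sqrt{\gamma(R_0+2R)} .$$
We have $\langle\Delta,b\rangle\ge R-\sigma\|\Delta\|$ and $\|\Delta\|\le\sqrt{R/\gamma}$. It follows that
$$\langle\Delta,\Pi b\rangle\ge R-\tfrac13\sqrt{R(R_0+2R)}\ge\frac R2-\frac{R_0}6.\tag{10}$$

Combining (9) and (10),
$$\mathbb E\Big\|\Delta-\frac{\Pi g_i}{12}\Big\|^2\le\|\Delta\|^2-\frac16\Big(\frac R2-\frac{R_0}6\Big)+\frac{2R_0+6R}{144}=\|\Delta\|^2-\frac{R-R_0}{24}.\qquad∎$$

## B Proof of Lemma 8

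Delete the indices with $\|z_i\|^2>b$, where $b=2ds^2/\kappa$. Since $\sum_i\mathbb E\|z_i\|^2\le nds^2$, the expected number deleted is at most $\kappa n/2$. By the scalar Chernoff bound, more than $\kappa n$ are deleted with probability at most $e^{-\kappa n/6}\le\zeta/2$.

Apply (1) to the matrices $z_iz_i^{\mathsf T}\mathbf 1[\|z_i\|^2\le b]$, with $u=ns^2$. The desired matrix inequality fails with probability at most $d\,2^{-3\kappa n/d}\le\zeta/2$. ∎

## C Proof of Claim 9

Let $c=\tau/(1+\tau)$, and fix $X\succeq\tau I$. The matrix $Y=X^{-1/2}F_iX^{-1/2}$ lies between $0$ and $I/\tau$, so $(I+Y)^{-1}\preceq I-cY$. With $p=\mathbb Eb_i$,
$$\mathbb E(I+b_iY)^{-1}\preceq I-pcY\preceq(I+pcY)^{-1}.$$
Conjugating by $X^{-1/2}$ gives
$$\mathbb E(X+b_iF_i)^{-1}\preceq(X+pcF_i)^{-1}.$$
Apply this to one index at a time, conditioning on the variables not yet replaced. At every stage, $\tau I$ plus the other terms is at least $\tau I$, as required. ∎

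## D Proof of Theorem 2

**Part (a).** Partition the coordinates into $m$ nonempty blocks, and let $L$ be arbitrarily large. For each block $b$ and each $c\in\{1,\dots,k\}$, create a group of $\beta N$ examples. These show exactly the coordinates in block $b$, all with value $cL$. Make the remaining examples blank, with every coordinate missing.

This is possible because $m\beta\le\alpha$ and $(k-1)m\beta\le\varepsilon$. For any $(c_1,\dots,c_m)$, let $\mu$ equal $c_bL$ on block $b$, and take the noise to be zero. Let $G$ consist of the groups $(b,c_b)$ together with $(\alpha-m\beta)N$ blank examples. Then $|G|=\alpha N$, and the dataset is $\gamma$-covered.

The same dataset thus arises from $k^m$ means at pairwise distance at least $L$. If the error bound is less than $L/2$, each output is accurate for at most one of them. Summing the success probabilities over all $k^m$ means proves the claim.

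**Part (b).** Let $n=(\varepsilon+\beta)N$ examples be complete and the others blank. Put
$$u=\min\{\varepsilon,\beta\},\qquad a=\frac{\beta+u/2}{\varepsilon+\beta},\qquad L=\frac1{a\sqrt{1-a}} .$$
Let $Q$ have independent coordinates, each equal to $0$ with probability $a$ and to $L$ otherwise. For $t\in\{1,\dots,d\}$, let $Q_t$ be $Q$ conditioned on $X_t=0$, and let $\mu_t$ be its mean.

Let $D_t$ draw from $Q_t$ with probability $a$, and return $\mu_t$ otherwise. It has mean $\mu_t$ and covariance at most $a^2(1-a)L^2I=I$.

The adversary draws the complete examples from $D_t$. It replaces each copy of $\mu_t$ by a draw from $Q$ conditioned on $X_t=L$. The resulting examples are independent draws from $Q$, whatever $t$ is.

The number of complete examples left untouched is binomial, with mean $(\beta+u/2)N$ and variance at most $3uN/2$. By Chebyshev's inequality, it is at least $\beta N$ except with probability $6/(uN)\le1/10$. When it is at least $\beta N$, the corruption budget is respected and the dataset is $\gamma$-covered. Otherwise the adversary makes no changes, and the dataset is $\gamma$-covered because $\varepsilon+\beta\ge\gamma$.

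So the observed distribution is within total variation distance $1/10$ of one that does not depend on $t$. For $s\ne t$,
$$\|\mu_s-\mu_t\|=\frac{\sqrt{2(1-a)}}a\ge\frac23\sqrt{\theta+\theta^2},$$
using $1-a\ge\varepsilon/(2(\varepsilon+\beta))$ and $a\le3\beta/(2(\varepsilon+\beta))$.

Each output is at distance less than $\frac13\sqrt{\theta+\theta^2}$ from at most one $\mu_t$. For uniformly random $t$, a list of size at most $d/10$ therefore contains such an output with probability at most $1/10+1/10$.

**Part (c).** Let $\mu\in\{-L,L\}^m\times\{0\}^{d-m}$, with zero noise, and let $P_\mu$ be the law of an uncorrupted incomplete example.

Define a product distribution $Q$ as follows. Each of the first $m$ coordinates is missing with probability $(1-\gamma)/(1+\gamma)$, and equals each of $\pm L$ with probability $\gamma/(1+\gamma)$. The other coordinates are distributed as under $P_\mu$.

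Pointwise, $P_\mu\le(1+\gamma)^mQ\le Q/\alpha$. So for each of the $2^m$ means, $Q$ is a mixture of $P_\mu$, with weight $\alpha$, and some outlier distribution. The counting argument of part (a) now applies. ∎
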